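\documentclass[10pt, a4paper]{amsart}

\usepackage{mathrsfs, amsmath, amsthm, amssymb}
\usepackage[all]{xy}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\QCoh}{\mathbf{QCoh}}
\DeclareMathOperator{\VB}{\mathbf{VB}}
\DeclareMathOperator{\Desc}{\mathbf{Desc}}
\DeclareMathOperator{\Mod}{\mathbf{Mod}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ca}[1]{\mathscr{#1}}
\newcommand{\U}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
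\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\keywords{Adams stacks, descent, resolution property}
\subjclass[2020]{14A20, 14D23}

\title{Descent without Tannaka duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"appi showed that colimits of Adams stacks can be recognized by two conditions: vector bundles glue, and the diagram detects non-zero finitely presentable sheaves. His proof uses generalized Tannaka duality and a construction of colimits by means of tensor categories.

We give a short proof which uses only faithfully flat descent and basic properties of quasi-coherent sheaves. It works for all small diagrams, so the finiteness hypothesis in the original theorem can be dropped. We also deduce the global Beauville--Laszlo theorem for Adams stacks from the classical affine one.
\end{abstract}

\maketitle

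\tableofcontents

\section{Introduction}

\subsection{Overview}
Consider a square
\begin{equation}\label{eqn:square}
\vcenter{\xymatrix{X \ar[r] \ar[d] & Z \ar[d]^{g} \\ Y \ar[r]_-{f} & W}}
\end{equation}
of schemes or stacks, commutative up to a given isomorphism. Suppose we know how to glue vector bundles on $Y$ and $Z$ to vector bundles on $W$, as in the theorems of Milnor and of Beauville--Laszlo. We would then like to glue torsors, elliptic curves, and more generally morphisms to a stack $T$.

Sch\"appi \cite{DESCENT} determined when this is possible for all \emph{Adams stacks} $T$. These are the quasi-compact fpqc stacks with affine diagonal whose quasi-coherent sheaves are generated by vector bundles. We write $\ca{AS}$ for the 2-category of Adams stacks over a fixed commutative ring $R$, and $\VB^c$ for the category of vector bundles of constant rank. Limits and colimits in 2-categories are always bicategorical.

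\begin{thm}[{\cite[Theorem~1.1.1]{DESCENT}}]\label{thm:pushout}
A square \eqref{eqn:square} of Adams stacks with $X \neq \varnothing$ is a pushout in $\ca{AS}$ if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] pullback gives an equivalence $\VB^c(W) \rightarrow \VB^c(Y) \times_{\VB^c(X)} \VB^c(Z)$;
\item[(ii)] a finitely presentable quasi-coherent sheaf $M$ on $W$ vanishes as soon as $f^\ast M$ and $g^\ast M$ do.
\end{enumerate}
\end{thm}

For the case $X=\varnothing$ see Remark~\ref{rmk:empty}. The general result, \cite[Theorem~3.2.1]{DESCENT}, says that the analogous conditions are sufficient for connected diagrams of non-empty stacks, and necessary if the diagram is also finite. Our aim is to give a direct proof. It yields a necessary and sufficient criterion for \emph{every} small diagram (Theorem~\ref{thm:recognition}), of which both statements are special cases.

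In \S\ref{section:bl} we apply the criterion to give a short proof of the global Beauville--Laszlo theorem \cite[Theorem~5.4.4]{DESCENT}.

\subsection{Method of proof}
For necessity, we test the universal property of $W$ on three Adams stacks. The stack $\BGL_d$ shows that vector bundles glue. The total space of $\mathcal{H}om(V,V')$ shows that morphisms $V \rightarrow V'$ glue. The complement of the support of $M$ gives (ii).

For sufficiency, let $\ca{E}_d$ be the stack of rank $d$ bundles equipped with an epimorphism onto $\U$. Conditions (i) and (ii) immediately imply that morphisms to $\ca{E}_d$ glue, and (i) implies that lifts along affine morphisms glue. This is enough, because every Adams stack is affine over a product of stacks $\ca{E}_d$ (Proposition~\ref{prop:embedding}).

\subsection{Earlier work}
The proof in \cite{DESCENT} identifies Adams stacks with weakly Tannakian categories and compares $W$ with the colimit constructed in \cite{COLIMITS}. Sufficiency comes from a presentation of $\QCoh$ in terms of vector bundles. Necessity requires a study of locally free objects and locally split epimorphisms in tensor categories which need not be abelian. Sufficiency can also be deduced from Tonini's reconstruction theorem \cite{TONINI}, which rests on his theory of sheafification of linear functors. Bhatt's criterion for algebraic spaces \cite[Corollary~1.6]{BHATT} is likewise a consequence of a Tannaka duality theorem. We use none of these results. In particular, we neither assume nor reprove that $\ca{AS}$ has colimits.

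Several of our ingredients have precedents. The use of $\BGL_d$ to glue objects is pointed out in \cite[Remark~1.1.2]{DESCENT}. Proposition~\ref{prop:embedding} is a variant of the frame bundle theorems of Totaro \cite{TOTARO} and Gross \cite{GROSS}, and it is closest to Tonini's use of the product of all frame bundles \cite{TONINI}. That product need not be affine. We make it so by also splitting epimorphisms onto $\U$, a device which goes back to Deligne \cite[\S 7]{DELIGNE} and is used in \cite{COLIMITS}. Lemma~\ref{lemma:serre} is a form of Serre's affineness criterion, and Lemma~\ref{lemma:affine} is analogous to Brandenburg's treatment of affine morphisms in \cite[\S 4]{BRANDENBURG}. The contribution of this paper is the argument which replaces the tensor categorical part of the proof, together with the removal of the hypotheses on the diagram.

\section{Background}

\subsection{Adams stacks}
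A \emph{stack} is a stack in groupoids on the fpqc site of affine $R$-schemes. An \emph{atlas} is an affine and faithfully flat morphism from an affine scheme. A stack has an atlas precisely when it is quasi-compact with affine diagonal.

We use faithfully flat descent in the following standard forms. Quasi-coherent sheaves and vector bundles descend along an atlas, and exactness can be checked there. A morphism of stacks is affine, or an equivalence, if it becomes so after an affine and faithfully flat base change.

On a stack with an atlas, the rank of a vector bundle takes finitely many values, each on an open and closed substack. Adding trivial bundles on these substacks shows that every vector bundle is a direct summand of one of constant rank. Hence $\VB^c(Y)$ generates $\QCoh(Y)$ if $Y$ is an Adams stack. The zero bundle on the empty stack is considered to have every rank.

The following facts are well known.

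\begin{lemma}\label{lemma:adams}
\leavevmode
\begin{enumerate}
\item[(i)] Let $Y$ be an Adams stack and let $q \colon P \rightarrow Y$ be an affine morphism or a quasi-compact open immersion. Then $P$ is an Adams stack, and the bundles $q^\ast V$ with $V \in \VB^c(Y)$ generate $\QCoh(P)$.
\item[(ii)] The stack $\BGL_d$ of rank $d$ vector bundles is an Adams stack.
\end{enumerate}
\end{lemma}

\begin{proof}
The pullback of an atlas of $Y$ is a quasi-compact separated scheme, and a finite affine open cover of it gives an atlas of $P$. The functor $q_\ast$ preserves quasi-coherence and commutes with flat base change. The counit $q^\ast q_\ast M \rightarrow M$ is an epimorphism, as one sees over an atlas of $Y$. Writing $q_\ast M$ as a quotient of a sum of bundles in $\VB^c(Y)$ proves (i).

The trivial bundle gives an atlas of $\BGL_d$. By (i), it suffices to prove generation for $R=\mathbb{Z}$. A comodule $M$ over $H=\mathbb{Z}[\GL_d]$ embeds in the cofree comodule $M \otimes H$. Choose a surjection $F \rightarrow M$ from a free abelian group. The preimage of $M$ in $F \otimes H$ is a torsion-free comodule which surjects onto $M$. Like every $H$-comodule, it is the union of its subcomodules of finite type over $\mathbb{Z}$ \cite[\S 1]{SERRE}, and these are vector bundles.
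\end{proof}

\subsection{Descent data}\label{section:descent}
Fix a small category $\ca{I}$, a pseudofunctor $X \colon \ca{I} \rightarrow \ca{AS}$, and a pseudococone $(f_i \colon X_i \rightarrow W)$ with vertex an Adams stack $W$. The coherence isomorphisms are left implicit.

For stacks $Y$ and $T$, let $T(Y)$ be the groupoid of morphisms $Y \rightarrow T$. An object of $\lim T(X_i)$ is a family of objects $t_i \in T(X_i)$ with isomorphisms $X_\varphi^\ast t_j \cong t_i$ for all $\varphi \colon i \rightarrow j$, subject to the cocycle condition. Morphisms are compatible families of morphisms. The categories $\lim \VB^c(X_i)$ and $\lim \QCoh(X_i)$ have the same description.

\begin{dfn}
A stack $T$ \emph{satisfies descent} if $T(W) \rightarrow \lim T(X_i)$ is an equivalence.
\end{dfn}

By definition, $W$ is the colimit of $X$ in $\ca{AS}$ if and only if every Adams stack satisfies descent. Since limits commute with products, any product of stacks satisfying descent satisfies descent.

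Given $u \colon T \rightarrow T'$ and $h \colon Y \rightarrow T'$, we write $\Lift_u(h)$ for the groupoid of pairs consisting of $t \in T(Y)$ and an isomorphism $ut \cong h$. If $u$ is affine, then $Y \times_{T'} T=\Spec_Y(A)$ for a quasi-coherent algebra $A$, and $\Lift_u(h)$ is equivalent to the set of algebra homomorphisms $A \rightarrow \U_Y$.

\begin{lemma}\label{lemma:fibres}
Let $u \colon T \rightarrow T'$ be a morphism to a stack which satisfies descent. Then $T$ satisfies descent if and only if
\begin{equation}\label{eqn:lifts}
\Lift_u(h) \longrightarrow \lim \Lift_u(hf_i)
\end{equation}
is an equivalence for all $h \colon W \rightarrow T'$.
\end{lemma}

\begin{proof}
The bottom functor in the square of groupoids
\[
\xymatrix{T(W) \ar[r] \ar[d] & \lim T(X_i) \ar[d] \\ T'(W) \ar[r] & \lim T'(X_i)}
\]
is an equivalence. Thus the top one is an equivalence if and only if it induces equivalences on all homotopy fibres of the vertical functors. Limits commute with fibres, so the functor induced over $h$ is \eqref{eqn:lifts}.
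\end{proof}

\section{Recognizing colimits}

\subsection{Adams stacks are affine over classifying stacks}
We first need a criterion for affineness which applies to fpqc stacks.

\begin{lemma}\label{lemma:serre}
Let $P$ be a stack with an atlas. If $\U_P$ is a projective generator of $\QCoh(P)$, then $P$ is an affine scheme.
\end{lemma}

\begin{proof}
Let $p \colon S=\Spec(B) \rightarrow P$ be an atlas, let $A=\Gamma(P,\U_P)$, and let $a \colon P \rightarrow \Spec(A)$ be the canonical morphism. The functor $\Gamma=\Gamma(P,-)$ is exact by assumption. It preserves direct sums, since it is the equalizer of the functors of sections over the affine schemes $S$ and $S \times_P S$. Hence it preserves all colimits. The unit and counit of the adjunction
\[
a^\ast \colon \Mod_A \rightleftarrows \QCoh(P) \colon \Gamma
\]
are invertible at $A$ and $\U_P$ respectively. Every object is a cokernel of a morphism between sums of copies of these generators, so the adjunction is an equivalence.

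It follows that $B \otimes_A - \cong p^\ast a^\ast$ is exact and faithful, that is, $B$ is faithfully flat over $A$. Moreover, the counit $a^\ast B \rightarrow p_\ast \U_S$ is an isomorphism of algebras. On relative spectra this says that $(p,\id) \colon S \rightarrow P \times_{\Spec(A)} S$ is an equivalence. Thus the base change of $a$ along $S \rightarrow \Spec(A)$ is an equivalence, and so is $a$.
\end{proof}

For $d \geq 1$, let $\ca{E}_d$ be the stack of pairs $(V,v)$, where $V$ is a vector bundle of rank $d$ and $v \colon V \rightarrow \U$ is an epimorphism. We call $(\U^d,\pr_1)$ the \emph{standard pair}. Its automorphism group is isomorphic, as a scheme, to $\mathbb{A}^{d-1} \times \GL_{d-1}$.

Over an affine scheme, $v$ splits and has locally free kernel, so every pair is Zariski locally standard. The scheme of isomorphisms between a given pair and the standard one is therefore affine and faithfully flat over the base. Arbitrary tensor products of faithfully flat algebras are faithfully flat, being filtered colimits of finite ones. Consequently, for any family $(d_\lambda)$ of positive integers, the standard pairs define an atlas
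\begin{equation}\label{eqn:atlas}
\Spec(R) \longrightarrow \textstyle\prod_\lambda \ca{E}_{d_\lambda} .
\end{equation}

\begin{prop}\label{prop:embedding}
Every Adams stack $T$ admits an affine morphism to a product $\prod_\lambda \ca{E}_{d_\lambda}$.
\end{prop}

\begin{proof}
By descent along an atlas, the isomorphism classes of objects of the groupoids $\ca{E}_d(T)$, $d \geq 1$, form a set. Representatives $(V_\lambda,v_\lambda)$ for all of them define a morphism $u \colon T \rightarrow \prod_\lambda \ca{E}_{d_\lambda}$. Let $q \colon P \rightarrow T$ be the pullback of \eqref{eqn:atlas} along $u$. Then $q$ is affine, and \emph{every pair on $T$ becomes standard on $P$}. By faithfully flat descent it suffices to show that $P$ is an affine scheme. It has an atlas by Lemma~\ref{lemma:adams}, so we can use Lemma~\ref{lemma:serre}.

For $V \in \VB^c(T)$, the bundle $V \oplus \U_T$ has an epimorphism onto $\U_T$, so $q^\ast V \oplus \U_P$ is free. The bundles $q^\ast V$ generate $\QCoh(P)$ by Lemma~\ref{lemma:adams}. Hence $\U_P$ is a generator.

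To see that $\U_P$ is projective, we show that every epimorphism $\pi \colon M \rightarrow \U_P$ splits. Since $q$ is affine, $q_\ast \pi$ is an epimorphism. So is its pullback $N \rightarrow \U_T$ along $\U_T \rightarrow q_\ast \U_P$. Write $N$ as a quotient of a sum of bundles of constant rank. Some finite subsum $V$ already maps onto $\U_T$, as one checks on an atlas. This gives a commutative square
\[
\xymatrix{V \ar[r] \ar@{->>}[d]_{v} & q_\ast M \ar[d]^{q_\ast \pi} \\ \U_T \ar[r] & q_\ast \U_P \rlap{.}}
\]
By adjunction, $q^\ast v$ factors through $\pi$. But $(q^\ast V,q^\ast v)$ is standard, so $q^\ast v$ has a section. Therefore $\pi$ has one too.
\end{proof}

\subsection{The recognition theorem}
We keep the notation of \S\ref{section:descent}. Let $\Desc^c(X)$ be the full subcategory of $\lim \VB^c(X_i)$ of those families $(V_i)$ whose members have a common rank. Pullback from $W$ takes values in this subcategory.

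\begin{thm}\label{thm:recognition}
Let $X \colon \ca{I} \rightarrow \ca{AS}$ be any small diagram. A pseudococone $(f_i \colon X_i \rightarrow W)$ exhibits $W$ as the colimit of $X$ in $\ca{AS}$ if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] the functor $\VB^c(W) \rightarrow \Desc^c(X)$ is an equivalence;
\item[(ii)] if $M \in \QCoh_{\fp}(W)$ and $f_i^\ast M \cong 0$ for all $i$, then $M \cong 0$.
\end{enumerate}
\end{thm}

We need one more lemma for the proof.

\begin{lemma}\label{lemma:affine}
Assume that the functor in \textup{(i)} is fully faithful. If $u \colon T \rightarrow T'$ is affine and $T'$ satisfies descent, then so does $T$.
\end{lemma}

\begin{proof}
For $M \in \QCoh(W)$, consider the map
\begin{equation}\label{eqn:hom}
\Hom(M,\U_W) \longrightarrow \lim \Hom(f_i^\ast M,\U_{X_i}).
\end{equation}
It is bijective for $M \in \VB^c(W)$, and both sides turn colimits in $M$ into limits. Since $W$ is an Adams stack, every $M$ is a cokernel of a morphism between sums of such bundles. Hence \eqref{eqn:hom} is always bijective.

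Given $h \colon W \rightarrow T'$, write $W \times_{T'} T=\Spec_W(A)$. By Lemma~\ref{lemma:fibres}, we must show that each compatible family of algebra homomorphisms $f_i^\ast A \rightarrow \U_{X_i}$ comes from a unique algebra homomorphism $A \rightarrow \U_W$. By \eqref{eqn:hom} it comes from a unique morphism of modules. This morphism is multiplicative and unital because \eqref{eqn:hom} is injective for $M=A \otimes A$ and $M=\U_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
Assume (i) and (ii). We first check that $\ca{E}_d$ satisfies descent. The functor $\ca{E}_d(W) \rightarrow \lim \ca{E}_d(X_i)$ is fully faithful by (i). Also by (i), an object $(V_i,v_i)$ of the target comes from a bundle $V \in \VB^c(W)$ and a morphism $v \colon V \rightarrow \U_W$. The cokernel of $v$ is finitely presentable and is killed by every $f_i^\ast$, so $v$ is an epimorphism by (ii). If some $X_i$ is non-empty, then the constant rank of $V$ must be $d$. Otherwise $\U_W \cong 0$ by (ii), so $W$ is empty and $V$ again has rank $d$. Thus $(V,v) \in \ca{E}_d(W)$, as required.

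It follows that all products of the $\ca{E}_d$ satisfy descent. By Proposition~\ref{prop:embedding} and Lemma~\ref{lemma:affine}, so does every Adams stack. Hence $W$ is the colimit.

Conversely, assume that every Adams stack satisfies descent. Descent for the stacks $\BGL_d$ shows that the functor in (i) is essentially surjective.

Given $V, V' \in \VB^c(W)$, consider the affine morphism
\[
u \colon T=\Spec_W \Sym\bigl(V \otimes (V')^{\vee}\bigr) \longrightarrow W .
\]
For any $h \colon Y \rightarrow W$ we have $\Lift_u(h) \simeq \Hom(h^\ast V,h^\ast V')$. Both $W$ and $T$ are Adams stacks (Lemma~\ref{lemma:adams}), so both satisfy descent. Lemma~\ref{lemma:fibres} with $h=\id_W$ now says that
\[
\Hom(V,V') \longrightarrow \lim \Hom(f_i^\ast V,f_i^\ast V')
\]
is bijective. This proves (i).

Finally, let $M$ be as in (ii), and let $u \colon U \rightarrow W$ be the full substack of points $x$ with $x^\ast M \cong 0$. Over an affine scheme, $U$ is the complement of the zero locus of the zeroth Fitting ideal of $M$, which is finitely generated. So $u$ is a quasi-compact open immersion, and $U$ is an Adams stack by Lemma~\ref{lemma:adams}. Each $f_i$ lifts uniquely to $U$, so $\lim \Lift_u(f_i)$ is a point. By Lemma~\ref{lemma:fibres}, $\id_W$ lifts to $U$. This means that $M \cong 0$.
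\end{proof}

It remains to translate this into the form given in \cite{DESCENT}. There, a set $\ca{I}_0$ of objects of $\ca{I}^{\op}$ is called \emph{isomorphism detecting} if $\lim \ca{C}_i \rightarrow \prod_{i \in \ca{I}_0} \ca{C}_i$ reflects isomorphisms for every diagram of $R$-linear categories indexed by $\ca{I}^{\op}$. The following is \cite[Theorem~3.2.1]{DESCENT}, without the assumption that $\ca{I}$ is finite in the ``only if'' part.

\begin{cor}\label{cor:connected}
Suppose that $\ca{I}$ is connected, that all $X_i$ are non-empty, and that $\ca{I}_0$ is isomorphism detecting in $\ca{I}^{\op}$. Then $(f_i)$ exhibits $W$ as the colimit of $X$ in $\ca{AS}$ if and only if
\begin{enumerate}
\item[(i)] $\VB^c(W) \rightarrow \lim \VB^c(X_i)$ is an equivalence, and
\item[(ii)] the functors $f_i^\ast \colon \QCoh_{\fp}(W) \rightarrow \QCoh_{\fp}(X_i)$, $i \in \ca{I}_0$, jointly detect epimorphisms.
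\end{enumerate}
\end{cor}

\begin{proof}
Since the $X_i$ are non-empty, the ranks in a family $(V_i)$ agree along every morphism of $\ca{I}$. Connectedness gives $\Desc^c(X)=\lim \VB^c(X_i)$.

A morphism in $\QCoh_{\fp}$ is an epimorphism exactly when its cokernel vanishes, and pullback preserves cokernels. So (ii) says that the $f_i^\ast$ with $i \in \ca{I}_0$ jointly detect zero objects. If $f_i^\ast M \cong 0$ for all $i \in \ca{I}_0$, then $0 \rightarrow (f_i^\ast M)_i$ is an isomorphism in $\lim \QCoh(X_i)$, so $f_i^\ast M \cong 0$ for all $i \in \ca{I}$. The two conditions are therefore equivalent to those of Theorem~\ref{thm:recognition}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pushout}]
Apply Theorem~\ref{thm:recognition} to $Y \leftarrow X \rightarrow Z$. Since $X$ is non-empty, $\Desc^c$ is all of $\VB^c(Y) \times_{\VB^c(X)} \VB^c(Z)$. A sheaf on $W$ which vanishes on $Y$ also vanishes on $X$, so the two versions of (ii) agree.
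\end{proof}

\begin{rmk}\label{rmk:empty}
The hypothesis $X \neq \varnothing$ is not written in \cite[Theorem~1.1.1]{DESCENT}, but it is part of the general theorem from which that statement is deduced. The ``if'' part holds without it: Condition~(i) of Theorem~\ref{thm:pushout} always implies Condition~(i) of Theorem~\ref{thm:recognition}. The ``only if'' part does not. If $X=\varnothing$ and $Y$, $Z$ are non-empty, then the pair $(\U_Y,0)$ does not come from a bundle of constant rank on the pushout $Y \sqcup Z$. Theorem~\ref{thm:recognition} gives the correct criterion in this case as well.
\end{rmk}

\section{The global Beauville--Laszlo theorem}\label{section:bl}

\subsection{The affine case}
Write $\VB(A)$ for the category of finitely generated projective $A$-modules. Let $f \in A$ be a non-zero divisor and let $\widehat{A}=\lim A/f^nA$. The theorem of Beauville and Laszlo \cite[Th\'eor\`eme and Remarque~1]{BL} states that base change gives an equivalence
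\begin{equation}\label{eqn:bl}
\VB(A) \longrightarrow \VB(A_f) \times_{\VB(\widehat{A}_f)} \VB(\widehat{A}).
\end{equation}
We use the following well-known consequence (compare \cite[Theorem~1.4]{BHATT} and \cite{HALL_RYDH}).

\begin{lemma}\label{lemma:bl}
Let $A \rightarrow B$ be a ring homomorphism and let $f \in A$ be a non-zero divisor in both $A$ and $B$. If $A/fA \rightarrow B/fB$ is bijective, then
\[
\VB(A) \longrightarrow \VB(A_f) \times_{\VB(B_f)} \VB(B)
\]
is an equivalence.
\end{lemma}

\begin{proof}
The maps $f^nA/f^{n+1}A \rightarrow f^nB/f^{n+1}B$ are bijective for all $n$, so $\widehat{A} \cong \widehat{B}$. By \eqref{eqn:bl} for $B$ and pasting of pullbacks, the functor
\[
\VB(A_f) \times_{\VB(B_f)} \VB(B) \longrightarrow \VB(A_f) \times_{\VB(\widehat{A}_f)} \VB(\widehat{A})
\]
is an equivalence. Its composite with the functor in question is \eqref{eqn:bl} for $A$.
\end{proof}

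\subsection{The global case}
Let $W$ be an Adams stack, let $J \subseteq \U=\U_W$ be the ideal of an effective Cartier divisor, and let $U$ be the open complement. Put $\widehat{\U}=\lim \U/J^n$, where the limit is taken in the Grothendieck category $\QCoh(W)$, and let $\widehat{Z}=\Spec_W(\widehat{\U})$. As stressed in \cite[\S 5]{DESCENT}, this limit does not commute with restriction to open substacks. However, the hypotheses of Lemma~\ref{lemma:bl} are preserved by flat base change, and they are all we need.

\begin{thm}[{\cite[Theorem~5.4.4]{DESCENT}}]
The stack $W$ is the pushout of $U \leftarrow U \times_W \widehat{Z} \rightarrow \widehat{Z}$ in $\ca{AS}$.
\end{thm}

\begin{proof}
The three stacks are affine over $W$, hence Adams stacks. The functor $J \otimes -$ is an equivalence, so it preserves limits. Taking the limit of the exact sequences $0 \rightarrow J \otimes \U/J^n \rightarrow \U/J^{n+1} \rightarrow \U/J$ gives an exact sequence
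\[
0 \longrightarrow J \otimes \widehat{\U} \longrightarrow \widehat{\U} \longrightarrow \U/J \longrightarrow 0,
\]
whose first map is the multiplication. It is exact on the right because $\U \rightarrow \U/J$ factors through $\widehat{\U}$.

Let $\Spec(A) \rightarrow W$ be a flat morphism along which $J$ pulls back to a principal ideal $fA$, and let $B$ be the pullback of $\widehat{\U}$. The exact sequence shows that $A \rightarrow B$ satisfies the hypotheses of Lemma~\ref{lemma:bl}. This applies to an atlas $S \rightarrow W$ which trivializes $J$, and also to $S \times_W S$ and $S \times_W S \times_W S$. By faithfully flat descent of vector bundles,
\[
\VB(W) \longrightarrow \VB(U) \times_{\VB(U \times_W \widehat{Z})} \VB(\widehat{Z})
\]
is an equivalence. A bundle of rank $d$ on $U$ which extends to $W$ has rank $d$ on $W$, since $\Spec(A_f)$ is dense in $\Spec(A)$. This gives Condition~(i) of Theorem~\ref{thm:recognition}.

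Condition~(ii) can be checked on $S=\Spec(A)$. Let $M$ be a finitely presentable $A$-module with $M_f=0$ and $B \otimes_A M=0$. The first equation gives $f^nM=0$ for some $n$. The second gives $M=fM$, because $B/fB \cong A/fA$. Hence $M=0$.
\end{proof}

\end{document}
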